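\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\FF}{{\cal F}}
\newcommand{\BB}{{\cal B}}
\newcommand{\MM}{{\cal M}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}

\title{Levine's hats and independent sets in Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In Levine's game each of $t$ players tries to point to a black hat in a
random stack on her own head, seeing only the other stacks. The probability
that all of them succeed is conjectured to tend to $0$. We do not settle
this conjecture, but we prove that under any strategy the probability that
they succeed with all guesses in some window of $k$ consecutive levels is
$O(k4^k \log t/t)$. For fixed $k$ this is tight up to the logarithmic
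factor. Friedgut, Kalai and Kindler proposed to attack the problem through
a conjecture on independent sets in random induced subgraphs. We show that
their conjecture fails even for Cayley graphs: there are Cayley graphs with
linear independence number in which almost every set of vertices contains a
maximum independent set.
\end{abstract}

\section{Background and results}

Consider the following game, due to Levine. Each of $t$ players wears a
stack of $n$ hats, and every hat is black or white with probability $1/2$,
independently. Each player sees all stacks but her own, and all players
simultaneously guess a level in $\{1,\ldots,n\}$. A guess is correct if the
player's own hat at that level is black. Let $p(t)$ be the supremum, over
all $n$ and all strategies, of the probability that all $t$ guesses are
correct.

\begin{conj}[Levine, see \cite{AFKK}, \cite{BFG}]
\label{c11}
$p(t) \to 0$ as $t \to \infty$.
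\end{conj}

It is known that $p(t)$ is strictly decreasing and that
$p(2) \leq 81/224$, see \cite{AFKK}, \cite{BFG}. There are two basic
strategies for large $t$. In the first, every player guesses the lowest
level at which she sees only black hats. With probability about $1/(t+1)$
all players then guess the same level and are correct. In the second,
attributed to Winkler, the players bet on the sum of the positions of their
lowest black hats modulo a number close to $\log t$. The guesses are now
spread over about $\log t$ levels, and the success probability is
$\Omega(1/\log t)$.

Our first result shows that such a spread is unavoidable. Define $p_k(t)$
like $p(t)$, counting a success only if all guesses are correct and belong
to a set of $k$ consecutive levels. This window may depend on all the hats,
and nothing is assumed about the way the guesses are computed.

\begin{theo}
\label{t12}
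For all $t \geq 2$ and $k \geq 1$,
$$
\frac{2^k-1}{k(t+2^k-1)} \leq p_k(t) \leq 25\,k\,4^k\,\frac{\ln t}{t}.
$$
\end{theo}

Thus $p_k(t)=t^{-1+o(1)}$ whenever $k=o(\log t)$. A success probability of
$t^{-o(1)}$ requires a window of $(1/2-o(1)) \log t$ levels, and $\log t$
levels suffice. The lower bound merely combines the two strategies above.
The upper bound would be trivial for a window fixed in advance, since for
$t$ much larger than $2^k$ some player is likely to have no black hat in
it. The difficulty is that when $n$ is large there are many windows in
which everybody has a black hat, and we have to show that the players
cannot agree on one of them. We do so by adding a dummy player and studying
the operator that exchanges her stack with the others.

Friedgut, Kalai and Kindler \cite{FKK} suggested a graph theoretic approach
to Conjecture \ref{c11}. They showed that it follows from a version of the
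next statement in which the vertices may be chosen in a positively
correlated way. As usual, $\alpha(G)$ is the independence number of $G$,
and $|G|$ is its number of vertices.

\begin{conj}[\cite{FKK}, \cite{AFKK}]
\label{c13}
For every $c>0$ there is a $\delta>0$ with the following property. If
$\alpha(G) \geq c|G|$ and $R$ is a uniformly random set of vertices of $G$,
then the expectation of $\alpha(G[R])$ is at most $\alpha(G)-\delta |G|$.
\end{conj}

Alon \cite{Al} proved this for $c>1/4$, and for regular graphs for $c>1/8$.
For general graphs and small $c$ it is false. This follows easily from the
recent counterexample to the Bollob\'as--Erd\H{o}s--Tuza conjecture given
by Xu \cite{Xu}, which builds on a construction of Gao and Shangguan. The
graphs in \cite{Xu} are far from symmetric: they rely on a hierarchy of
rare vertices with special roles. The graphs arising from the game, which
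are Cartesian powers of Kneser type graphs, have many symmetries. One could
therefore still hope that Conjecture \ref{c13} holds for vertex transitive
graphs. We show that it fails for them as badly as possible.

\begin{theo}
\label{t14}
There are a constant $c>0$ and a sequence of Cayley graphs $G$ with
$|G| \to \infty$ and $\alpha(G) \geq c|G|$, such that a uniformly random
set of vertices of $G$ contains a maximum independent set of $G$ with
probability $1-o(1)$.
\end{theo}

The main step is a general way of making a graph vertex transitive while
losing only a constant factor in its independence ratio, however many
orbits it has. Call a graph $F$ {\em $D$-firm} if for every independent set
$I$ of $F$, at most $D(\alpha(F)-|I|)$ vertices outside $I$ have no
neighbor in $I$. This property is taken from \cite{Xu}. With
$I=\emptyset$ it gives $\alpha(F) \geq |F|/D$. The graph $F \times K_q$ has
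vertex set $V(F) \times Z_q$, where $(u,i)$ and $(v,j)$ are adjacent iff
$uv$ is an edge of $F$ and $i \neq j$.

\begin{theo}
\label{t15}
For every $D \geq 1$ there is an integer $q$ for which the following holds.
Let $F$ be a $D$-firm graph, and let $\Gamma$ be a (possibly trivial) group
of automorphisms of $F$ acting freely on its vertices with $b \geq 2$
orbits. Then there is a Cayley graph $G$ of $\Gamma \times S_{qb}$ and a
set $U$ of $|G|/q$ vertices, such that $G[U]$ is a disjoint union of copies
of $F \times K_q$ and
$$
\alpha(G)=\alpha(G[U])=\frac{\alpha(F)}{|F|}\,|U|.
$$
\end{theo}

The next section contains the proofs. That of Theorem \ref{t12} is
self-contained, and the results needed for the other two are quoted where
they are used. We write $\log$ for the binary logarithm and $\ln$ for the
natural one.

\section{Proofs}

\subsection{Guesses in a short window}

For a function $\Phi$ of $t+1$ variables $w_0,\ldots,w_t$, let
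$\tau_i \Phi$ be obtained from $\Phi$ by exchanging the variables $w_0$ and
$w_i$, and put $T=\sum_{i=1}^t \tau_i$. This is a Jucys--Murphy element of
the symmetric group, and the next lemma follows from the known description
of its eigenvalues, see \cite{Ju}, \cite{FOW}. We include a direct proof.

\begin{lemma}
\label{l21}
Let $A$ be a finite set, let $S \subseteq A$, and let $\Phi$ be a real
function on $A^{t+1}$ that vanishes unless $w_0 \in S$. Then
$\langle \Phi,T\Phi \rangle \geq -(|S|-1)\|\Phi\|^2$.
\end{lemma}

\noindent
{\bf Proof:}\,
A word $w$ contributes to $\langle \Phi,\tau_i \Phi \rangle$ only if
$w_0,w_i \in S$. We can therefore fix the positions and the values of the
letters outside $S$ and treat each such choice separately. This reduces the
lemma to the case $A=S=\{1,\ldots,s\}$, possibly with a smaller $t$. It
suffices to show that in this case every eigenvalue $\lambda$ of the
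symmetric operator $T$ is at least $-(s-1)$.

For $a,r \in S$ define $(E_{ar}\Psi)(w)=\sum_{i:\,w_i=a} \Psi(w^{i \to r})$,
where $0 \leq i \leq t$ and $w^{i \to r}$ is obtained from $w$ by changing
$w_i$ to $r$. These operators commute with $T$. If $a<r$, then applying
$E_{ar}$ decreases the largest sum of letters of a word in the support.
Applying such operators to an eigenvector as long as the result is nonzero,
we obtain $\Psi \neq 0$ with $T\Psi=\lambda \Psi$ and $E_{ar}\Psi=0$ for
all $a<r$.

Choose $w$ with $\Psi(w) \neq 0$ for which $r=w_0$ is as large as possible,
and split the sum $(T\Psi)(w)=\sum_{i \geq 1} (\tau_i\Psi)(w)$ according to
the value $a$ of $w_i$. The terms with $a>r$ vanish, and each term with
$a=r$ equals $\Psi(w)$. For each $a<r$, the equation
$(E_{ar}\Psi)(w^{0 \to a})=0$ says that the corresponding terms add up to
$-\Psi(w)$. Hence $\lambda=|\{i \geq 1: w_i=r\}|-(r-1) \geq -(s-1)$.
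\hfill $\Box$
\vspace{0.2cm}

In the application $A$ is an orthonormal basis of the functions of a single
stack, and its size is not bounded in terms of $t$. The point of the proof
is that, for the function we consider, the letter $w_0$ can almost always
be narrowed down to a short list by looking at the unordered collection of
all $t+1$ letters.
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{t12}:}\,
Put $\eps=2^{-k}$. We start with the lower bound. Split the levels into
blocks of $k$ consecutive levels. Each player selects the first block in
which each of the others has a black hat. Consider the first block in which
at most one player has no black hat. It exists with probability tending to
$1$ as $n \to \infty$, and with probability
$$
\frac{(1-\eps)^t}{(1-\eps)^t+t\eps(1-\eps)^{t-1}}=\frac{2^k-1}{t+2^k-1}
$$
all players have a black hat in it. In this case they all select it. Inside
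the selected block each player guesses the position of her lowest black
hat, assuming that the sum of these positions is a prescribed residue
modulo $k$. For the most likely residue the assumption holds with
conditional probability at least $1/k$.

For the upper bound, fix a strategy. Adding unused levels at both ends if
needed, there are $k$ ways to partition the levels into blocks of $k$
consecutive levels, and every window is a block in one of them. It thus
suffices to fix such a partition and show that the probability $c$ that all
guesses are correct and lie in a common block satisfies
\begin{equation}
\label{e1}
c \leq \frac{25 \ln t}{\eps^2 t}.
\end{equation}

\noindent
{\em The dummy player.}\,
Let $X$ be the set of all stacks, with the uniform measure. For a block
$\beta$, let $Z_\beta \subset X$ be the set of stacks that are entirely
white on $\beta$. Let $f_\beta(x_1,\ldots,x_t)$ be the indicator of the
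event that all guesses are correct and lie in $\beta$. These events are
disjoint, so
$$
f(x_0,x_1,\ldots,x_t)=\sum_\beta 1_{Z_\beta}(x_0) f_\beta(x_1,\ldots,x_t)
$$
takes only the values $0$ and $1$, and ${\mathbb E}f=\|f\|^2=\eps c$.
Suppose that $f(x_0,\ldots,x_t)=1$. Then $x_0$ is white at the level
guessed by player $i$. Her guess does not change if we give her the stack
$x_0$ instead of $x_i$, and it becomes wrong. Hence $f \cdot \tau_i f=0$
for all $i$, and
\begin{equation}
\label{e2}
\langle f,Tf \rangle=0.
\end{equation}

\noindent
{\em The expansion of $f$.}\,
For each block $\beta$ choose an orthonormal basis of the real functions of
the $k$ hats in $\beta$ that contains the constant $1$ and the function
$$
e_\beta=\frac{1_{Z_\beta}-\eps}{\sqrt{\eps(1-\eps)}}.
$$
A {\em letter} is a product of basis functions, one for each block. It
{\em involves} $\beta$ if its factor for $\beta$ is not $1$, and its
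{\em degree} is the number of blocks it involves. The functions
$\prod_{i=0}^t w_i(x_i)$, where $w=(w_0,\ldots,w_t)$ ranges over all words
of $t+1$ letters, form an orthonormal basis, on which $\tau_i$ acts by
exchanging $w_0$ and $w_i$. Let $\hat f(w)$ be the coefficients of $f$ in
this basis. Then $\hat f(w)=0$ unless $w_0$ is $1$ or one of the $e_\beta$.
If $w_0=e_\beta$ then
$\hat f(w)=\sqrt{\eps(1-\eps)}\,\hat f_\beta(w_1,\ldots,w_t)$.

Since $f_\beta$ vanishes when some $x_i$ lies in $Z_\beta$, we have
$e_\beta(x_i)f_\beta=-\sqrt{\eps/(1-\eps)}\,f_\beta$ for
$1 \leq i \leq t$. Given a word $w$ with $w_0=e_\beta$, let $w'$ be
obtained by replacing every factor $e_\beta$ in $w_1,\ldots,w_t$ by $1$. If
$j$ factors are replaced, then
$$
\hat f(w)^2=\Big(\frac{\eps}{1-\eps}\Big)^j \hat f(w')^2 .
$$
This has the following consequence.
\begin{itemize}
\item[$(*)$]
Choose a word $w$ with $w_0=e_\beta$ with probability proportional to
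$\hat f(w)^2$. Conditioned on $w'$, the events ``$w_i$ involves $\beta$'',
$0 \leq i \leq t$, are independent, and each has probability $\eps$ or $1$.
\end{itemize}

\noindent
{\em The short list.}\,
Put $M=24\,\eps^{-1} \ln t$. For a word $w$, let $m_d$ be the number of
indices $0 \leq i \leq t$ for which $w_i$ has degree at most $d$. We define
a set $S(w)$ of letters as follows. If $m_1 \leq M$, it consists of the
letters of degree at most $1$ that occur in $w$. If $m_1>M$, let $d$ be the
least positive integer with $m_{d+1} \leq 2m_d$. Then
$t+1 \geq m_d \geq 2^{d-1}M$, so $d \leq \log t$. In this case $S(w)$
consists of $1$ and of all $e_\beta$ for which there are at least
$\eps m_d/2$ indices $i$ such that $w_i$ involves $\beta$ and has degree at
most $d+1$. The number of these blocks $\beta$ is at most
$$
\frac{(d+1)m_{d+1}}{\eps m_d/2} \leq \frac{4(d+1)}{\eps} \leq M-1 .
$$
In both cases $|S(w)| \leq M$, and $S(w)$ does not change when the letters
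of $w$ are permuted.

Let $\Phi$ be the part of the expansion of $f$ consisting of the words with
$w_0 \in S(w)$. We claim that
\begin{equation}
\label{e3}
\|f-\Phi\| \leq \|f\|/t.
\end{equation}
Indeed, suppose that $\hat f(w) \neq 0$ and $w_0 \notin S(w)$. Then $m_1>M$
and $w_0=e_\beta$ for some $\beta$. For $d \geq 1$ let $I_d$ be the set of
indices $0 \leq i \leq t$ for which $w_i$ involves at most $d$ blocks other
than $\beta$. This set is determined by $w'$, its size is at least $m_d$,
and its letters have degree at most $d+1$. As $e_\beta \notin S(w)$, there
is a $d \leq \log t$ such that $|I_d|>M$ and fewer than $\eps|I_d|/2$ of
the letters $w_i$, $i \in I_d$, involve $\beta$. By $(*)$ and Chernoff's
inequality, for each $d$ this has conditional probability at most
$e^{-\eps M/8}=t^{-3}$. So the words in question carry at most a $t^{-2}$
fraction of $\sum_{w:\,w_0=e_\beta}\hat f(w)^2$. Summing over $\beta$ gives
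(\ref{e3}).
\vspace{0.1cm}

\noindent
{\em Conclusion.}\,
The norm of $T$ is at most $t$, so (\ref{e2}) and (\ref{e3}) imply that
$$
\langle \Phi,T\Phi \rangle \leq t\,\|f-\Phi\|\,(\|f\|+\|\Phi\|)
\leq 2\|f\|^2=2\eps c.
$$
On the other hand, partition the words into classes, putting two words in
the same class if one is a permutation of the other. The span of each class
is invariant under $T$. The word $(1,\ldots,1)$ forms a class by itself and
appears in $\Phi$ with coefficient $\eps c$, so it contributes
$t\eps^2c^2$ to $\langle \Phi,T\Phi \rangle$. On every other class the set
$S(w)$ is constant, and we can apply Lemma \ref{l21} to the coefficients of
$\Phi$ in that class. Therefore
$$
\langle \Phi,T\Phi \rangle \geq t\eps^2c^2-(M-1)\|\Phi\|^2
\geq t\eps^2c^2-(M-1)\eps c.
$$
It follows that $c \leq (M+1)/(\eps t)$, which gives (\ref{e1}).
\hfill $\Box$

\subsection{Making a graph vertex transitive}

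We add edges to a blow-up of a Kneser graph. The Kneser edges force every
large independent set to lie essentially in a star, and the center of the
star tells each vertex which vertex of $F$ it should imitate. Encoding a
hidden choice by an intersecting family is a familiar idea in hardness of
approximation, see \cite{DS}. Edges that are switched on by a hidden choice
appear, with a different mechanism, in \cite{Xu}.

Two lemmas are needed. The argument for the first is the one used in
\cite{Xu}, Claim 3.3. The {\em layers} of $F \times K_q$ are the sets
$V(F) \times \{i\}$.

\begin{lemma}
\label{l22}
If $F$ is $D$-firm and $q \geq 2D$, then an independent set of
$F \times K_q$ that misses $j$ of the layers has at most
$(q-j/2)\alpha(F)$ vertices.
\end{lemma}

\noindent
{\bf Proof:}\,
Let $Y$ be the set of vertices of $F$ that occur in at least two layers of
the independent set. No vertex of $Y$ is adjacent in $F$ to a vertex that
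occurs at all, as the two would have occurrences in distinct layers. So $Y$
is independent, and at most $D(\alpha(F)-|Y|)$ vertices occur exactly once.
The size of the set is thus at most
$$
(q-j)|Y|+D(\alpha(F)-|Y|) \leq \max\{q-j,D\}\,\alpha(F)
\leq (q-j/2)\alpha(F). \eqno\Box
$$

The second lemma relies on the following theorem of Kupavskii.

\begin{theo}[\cite{Ku}]
\label{t23}
There is an absolute constant $C$ such that if $N>Cb$, then for every
intersecting family of $b$-subsets of an $N$-set, some element belongs to
all but at most ${N-3 \choose b-2}$ of its members.
\end{theo}

\begin{lemma}
\label{l24}
Let $D \geq 1$, $b \geq 2$, $q>C$ and $q \geq 4D+3$. For every intersecting
family $\FF$ of $b$-subsets of a set $\Omega$ of size $qb$ there is an
$\omega \in \Omega$ such that the families
$$
\BB=\{S \in \FF: \omega \notin S\}, \qquad
\MM=\{S \subset \Omega: |S|=b,\ \omega \in S,\ S \notin \FF\}
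$$
satisfy $|\MM| \geq 2D|\BB|$.
\end{lemma}

\noindent
{\bf Proof:}\,
Put $N=qb$ and take $\omega$ as in Theorem \ref{t23}. The density $\mu$ of
$\BB$ among the $b$-subsets of $\Omega-\{\omega\}$ satisfies
$$
\mu \leq \frac{b(b-1)}{(N-1)(N-2)} \leq \frac{1}{q^2}.
$$
In the Kneser graph on these subsets, the absolute value of every
nontrivial eigenvalue is at most $\lambda$ times the degree, where
$\lambda=b/(N-1-b) \leq 1/(q-2)$, see \cite{Lo}. By Tanner's inequality
\cite{Ta}, the $b$-subsets of $\Omega-\{\omega\}$ that are disjoint from
some member of $\BB$ have density at least
$\mu/(\mu+\lambda^2) \geq \mu(q-2)^2/2$. The density of the shadow of a
family is at least that of the family, so the same bound holds for
$(b-1)$-subsets. Adding $\omega$ to such a $(b-1)$-subset gives a member of
$\MM$, because $\FF$ is intersecting. As
${N-1 \choose b}=(q-1){N-1 \choose b-1}$, we get
$$
|\MM| \geq \frac{(q-2)^2}{2(q-1)}\,|\BB| \geq 2D|\BB|. \eqno\Box
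$$
\vspace{0.1cm}

\noindent
{\bf Proof of Theorem \ref{t15}:}\,
Let $q$ be as in Lemma \ref{l24}. Identify $V(F)$ with
$\Gamma \times Z_b$ so that $\Gamma$ acts by left multiplication on the
first coordinate. For $u,v \in Z_b$ and $\delta \in Z_q$, define a
permutation $g_{u,v,\delta}$ of $Z_b \times Z_q$ by
$$
g_{u,v,\delta}(r,s)=
\begin{cases}
(v,\,s) & \mbox{if } r=u,\\
(r+v-u,\,s+\delta) & \mbox{if } r \neq u.
\end{cases}
$$
Note that $g_{u,u,0}$ is the identity and that
\begin{equation}
\label{e4}
g_{v,w,\delta'} \circ g_{u,v,\delta}=g_{u,w,\delta+\delta'}.
\end{equation}

Let $\Omega$ be a set of size $qb$. The vertices of $G$ are the pairs
$(\gamma,\phi)$, where $\gamma \in \Gamma$ and
$\phi:\Omega \to Z_b \times Z_q$ is a bijection. The {\em label} of such a
vertex is the $b$-set $\phi^{-1}(Z_b \times \{0\})$. Two vertices
$(\gamma,\phi)$ and $(\gamma',\phi')$ are adjacent if
\begin{enumerate}
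\item[(i)]
their labels are disjoint, or
\item[(ii)]
$\phi'=g_{u,v,\delta} \circ \phi$ for some $\delta \neq 0$ and some $u,v$
for which $(\gamma,u)$ and $(\gamma',v)$ are adjacent in $F$.
\end{enumerate}
By (\ref{e4}) this relation is symmetric. For $\gamma_0 \in \Gamma$ and a
permutation $\pi$ of $\Omega$, the map
$(\gamma,\phi) \mapsto (\gamma_0\gamma,\phi \circ \pi^{-1})$ is an
automorphism of $G$. This action of $\Gamma \times S_{qb}$ is regular, so
$G$ is a Cayley graph of that group.

Fix $\omega \in \Omega$, and let $U_\omega$ be the set of the $|G|/q$
vertices whose labels contain $\omega$. We first describe $G[U_\omega]$. It
has no edges of type (i). The labels of the two ends of an edge of type
(ii) have exactly one common element, namely $\phi^{-1}(u,0)$. Hence such
an edge lies in $U_\omega$ iff $\phi(\omega)=(u,0)$, and then
$\phi'(\omega)=(v,0)$. By (\ref{e4}), every $\phi$ with
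$\phi(\omega) \in Z_b \times \{0\}$ belongs to exactly one class of the
form
$$
\{\phi_{v,i}=g_{0,v,i} \circ \phi_0 ~:~ v \in Z_b,\ i \in Z_q\},
\qquad \mbox{where } \phi_0(\omega)=(0,0),
$$
and no edge of $G[U_\omega]$ joins different classes. The $qb$ bijections
in a class are distinct, since $b \geq 2$. As
$\phi_{v,j}=g_{u,v,j-i} \circ \phi_{u,i}$, the vertices
$(\gamma,\phi_{u,i})$ and $(\gamma',\phi_{v,j})$ are adjacent iff
$i \neq j$ and $(\gamma,u)$ is adjacent to $(\gamma',v)$ in $F$. So each
class gives a copy of $F \times K_q$. Moreover, all vertices in layer $i$
of this copy have the same label, namely
$$
\{\omega\} \cup \phi_0^{-1}\big((Z_b-\{0\}) \times \{-i\}\big).
$$

Put $\rho=\alpha(F)/|F| \geq 1/D$. Taking the same maximum independent set
of $F$ in all layers shows that $\alpha(G[U_\omega]) \geq \rho|G|/q$. It
remains to prove that no independent set $I$ of $G$ is larger. By (i), the
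labels of the vertices of $I$ form an intersecting family $\FF$. Take
$\omega$, $\BB$ and $\MM$ as in Lemma \ref{l24}. Every $b$-set is the label
of the same number $L$ of vertices, so $|I-U_\omega| \leq L|\BB|$. The
$L|\MM|$ vertices with labels in $\MM$ form $L|\MM|/|F|$ complete layers of
the copies in $G[U_\omega]$, and $I$ misses all of them. Applying Lemma
\ref{l22} to every copy, we get
$$
|I \cap U_\omega| \leq \rho|U_\omega|-\frac{\alpha(F)}{2} \cdot
\frac{L|\MM|}{|F|} \leq \rho|U_\omega|-\frac{L|\MM|}{2D}
\leq \rho|U_\omega|-L|\BB|.
$$
Thus $|I| \leq \rho|G|/q$, and any of the sets $U_\omega$ can serve as $U$.
\hfill $\Box$

\subsection{Random subsets of Cayley graphs}

Our starting point is the following result of Xu, which we state with a
weaker bound on the probability.

\begin{theo}[\cite{Xu}, Lemma 3.1]
\label{t25}
There is a constant $d>1$ and there are $d$-firm graphs $H$ of arbitrarily
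large order $b$, such that deleting each vertex of $H$ independently with
probability $1/d$ decreases $\alpha(H)$ with probability at most
$e^{-\sqrt b}$.
\end{theo}

Applying Theorem \ref{t15} directly to $H$ already gives Cayley graphs that
violate Conjecture \ref{c13}. However, they contain too many copies of
$H \times K_q$ for all of these to survive. We therefore first reduce the
failure probability without creating new orbits, using the shift graph.

The vertices of the shift graph $Q_\ell$ are the ordered pairs of distinct
elements of a set of size $2\ell$. Two pairs are adjacent if the second
entry of one is the first entry of the other. It is shown in \cite{Al},
Theorem 1.3, that $\alpha(Q_\ell)=\ell^2$ and that any $\ell$ vertices are
avoided by some maximum independent set. Let $Q_\ell[H]$ be the
lexicographic product, in which every vertex of $Q_\ell$ is replaced by a
copy of $H$ and every edge by a complete bipartite graph. Its independence
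number is $\ell^2\alpha(H)$.

\begin{lemma}
\label{l26}
If $H$ is $d$-firm, then $Q_\ell[H]$ is $4d$-firm.
\end{lemma}

\noindent
{\bf Proof:}\,
We first check that $Q_\ell$ is $4$-firm. Let $J$ be an independent set.
The set $A$ of first entries and the set $B$ of second entries of its
members are disjoint. Put $s=2\ell-|A|-|B|$, so that
$\ell^2-|A||B| \geq \ell^2-(\ell-s/2)^2 \geq \ell s/2$. A vertex with no
neighbor in $J$ has its first entry outside $B$ and its second entry
outside $A$. Since $|J| \leq |A||B|$, the number of such vertices outside
$J$ is at most
$$
(|A|+s)(|B|+s)-|J|=|A||B|-|J|+2\ell s \leq 4(\ell^2-|J|).
$$

Now let $I$ be independent in $Q_\ell[H]$, let $J$ be its projection to
$Q_\ell$, and put $a=\alpha(H)$. The copies of $H$ over $J$ contain at most
$d(a|J|-|I|)$ vertices that can be added to $I$. At most $4(\ell^2-|J|)$
other copies contain such vertices, and each copy has at most $da$
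vertices. The total is at most $4d(a\ell^2-|I|)$. \hfill $\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{t14}:}\,
Take $H$ as in Theorem \ref{t25} with $b$ large. Let $\ell$ be a power of
$2$ with $b^2 \leq \ell<2b^2$, and put $F=Q_\ell[H]$. The affine group
$\Gamma$ of the field with $2\ell$ elements acts regularly on the vertices
of $Q_\ell$ by automorphisms, and hence acts freely on those of $F$ with
$b$ orbits. Let $q$, $G_0$ and $U$ be the integer, the Cayley graph and the
set given by Theorem \ref{t15} for $F$ with $D=4d$. Fix $r$ with
$2^r \geq dq$, and let $G=G_0[K_r]$. This is a Cayley graph of
$\Gamma \times S_{qb} \times Z_r$, and
$$
\alpha(G)=\alpha(G_0) \geq \frac{|G|}{4dqr},
$$
where $d$, $q$ and $r$ do not depend on $b$.

Let $R$ be a uniformly random set of vertices of $G$. Call a vertex of
$G_0$ {\em lost} if $R$ misses the clique that replaces it. Consider one of
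the copies of $F \times K_q$ in $G_0[U]$, and call a vertex of $F$
{\em damaged} if one of its $q$ occurrences in this copy is lost. The
vertices of $F$ are damaged independently, each with probability at most
$q2^{-r} \leq 1/d$. Call a vertex of $Q_\ell$ {\em bad} if the damaged
vertices meet all maximum independent sets of its copy of $H$. These events
are independent, and each has probability at most $e^{-\sqrt b}$. For large
$b$, the probability that more than $\ell$ vertices are bad is therefore at
most
$$
{4\ell^2 \choose \ell} e^{-\ell \sqrt b} \leq
\big(4e\ell\, e^{-\sqrt b}\big)^{\ell} \leq e^{-b^2}.
$$
If at most $\ell$ vertices are bad, then some maximum independent set of
$Q_\ell$ avoids them, and so $F$ has a maximum independent set with no
damaged vertex. Taking it in all $q$ layers gives $q\alpha(F)$ independent
vertices of the copy, none of which is lost.

There are fewer than $(qb)!$ copies, and $(qb)!\,e^{-b^2} \to 0$. So with
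probability $1-o(1)$ we find such a set in every copy. By Theorem
\ref{t15}, their union is a maximum independent set of $G_0$. Choosing a
vertex of $R$ in each of the corresponding cliques gives a maximum
independent set of $G$ inside $R$. \hfill $\Box$

\section{Remarks}
\begin{itemize}
\item
Conjecture \ref{c11} remains open. The proof of Theorem \ref{t12} uses the
window twice. It makes a single dummy stack bad for all players at once,
and it ensures that on a win no player has such a stack, which is what
gives $(*)$. We do not know how to prove a similar bound even when the
guesses occupy $k$ arbitrary levels instead of $k$ consecutive ones.
\item
The upper bound in Theorem \ref{t12} tolerates a few exceptional players.
Let $2 \leq s \leq t$, and consider the event that all but at most $t/(2s)$
of the players guess correctly inside a common window of $k$ levels. Under
any strategy its probability is at most $2p_k(s)$. Indeed, on this event a
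random set of $s$ players contains no exceptional one with probability at
least $1/2$, and we can fix the stacks of the others. Consequently, if a
strategy wins with probability bounded away from $0$, then for every fixed
$k$ and large $t$, on at least half of its wins every window of $k$ levels
misses a fraction $2^{-O(k)}$ of the guesses. In Winkler's strategy the
lowest $k$ levels miss a fraction of about $2^{-k}$.
\item
The constant $c$ in Theorem \ref{t14} is tiny, and by the result of
\cite{Al} for regular graphs it cannot exceed $1/8$. The graphs constructed
here withstand random deletions, but our argument gives no linear lower
bound on the number of vertices needed to hit all their maximum independent
sets. It would be interesting to decide whether $o(|G|)$ vertices suffice
in every vertex transitive graph $G$ with linear independence number.
\end{itemize}

\begin{thebibliography}{99}

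\bibitem{Al}
N. Alon, Hitting all maximum independent sets, arXiv:2103.05998.

\bibitem{AFKK}
N. Alon, E. Friedgut, G. Kalai and G. Kindler, The success probability in
Levine's hat problem, and independent sets in graphs, SIAM J. Discrete
Math. 37 (2023), 2717--2729.

\bibitem{BFG}
J. Buhler, C. Freiling, R. Graham, J. Kariv, J. R. Roche, M. Tiefenbruck,
C. Van Alten and D. Yeroshkin, On Levine's notorious hat puzzle, Integers
21A (2021), A8.

\bibitem{DS}
I. Dinur and S. Safra, On the hardness of approximating minimum vertex
cover, Ann. of Math. 162 (2005), 439--485.

\bibitem{FOW}
L. Flatto, A. M. Odlyzko and D. B. Wales, Random shuffles and group
representations, Ann. Probab. 13 (1985), 154--178.

\bibitem{FKK}
E. Friedgut, G. Kalai and G. Kindler, The success probability in Lionel
Levine's hat problem is strictly decreasing with the number of players, and
this is related to interesting questions regarding Hamming powers of Kneser
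graphs and independent sets in random subgraphs, arXiv:2103.01541.

\bibitem{Ju}
A.-A. A. Jucys, Symmetric polynomials and the center of the symmetric group
ring, Rep. Math. Phys. 5 (1974), 107--112.

\bibitem{Ku}
A. Kupavskii, Diversity of uniform intersecting families, European J.
Combin. 74 (2018), 39--47.

\bibitem{Lo}
L. Lov\'asz, On the Shannon capacity of a graph, IEEE Trans. Inform. Theory
25 (1979), 1--7.

\bibitem{Ta}
R. M. Tanner, Explicit concentrators from generalized $N$-gons, SIAM J.
Algebraic Discrete Methods 5 (1984), 287--293.

\bibitem{Xu}
Z. Xu, The Bollob\'as--Erd\H{o}s--Tuza conjecture is false,
arXiv:2612.50592.

\end{thebibliography}

\end{document}
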